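\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\tolerance=5000
\def\e{{\rm e}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}

\begin{center}
{\large\bf Exact Newton potential on a de Sitter brane}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip\bigskip
{\bf ABSTRACT}
\end{center}

The linearized field of a point mass on a de Sitter (dS) brane is found
exactly, at every distance $r$ and for every Hubble rate $H$, in a 5d AdS,
Minkowski or dS bulk. Inside the horizon the Kaluza--Klein modes increase the
attraction for all three bulks. Far outside it they cancel the $1/r$ term of
the zero mode and leave a potential proportional to $r^{\gamma-1}$. The
exponent is the root of an explicit equation. It obeys $0<\gamma<1/2$ for AdS
bulk, $\gamma=1/2$ for Minkowski bulk and $1/2<\gamma<1$ for dS bulk. For AdS
bulk of radius $l$, the known logarithmic correction of order $H^2l^2$ is the
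first term in the expansion of this power. The next order is also obtained.

\newpage

\noindent
1. The field of a point mass is the simplest test of gravity trapped on a
brane \cite{RS}. On a flat brane in AdS space of radius $l$, the Newton
potential acquires the factor $1+2l^2/3r^2$ \cite{GT}, which is also the
one-loop effect of the dual CFT \cite{DL}. Higher orders are known \cite{CR}.
For cosmology one needs the same information on a dS brane, which can be
embedded in an AdS, Minkowski or dS bulk. Its graviton spectrum consists of a
zero mode and a Kaluza--Klein (KK) continuum above the mass $3H/2$
\cite{GS,KT}.

Nojiri and Odintsov \cite{NO} approached the problem through the graviton
correlator. They obtained a $1/r^2$ potential at short distances and left its
subleading terms open. They also found a negative $1/r^3$ correction for a
flat brane in dS bulk, and doubted that the potential on a curved brane could
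identify the bulk. The sum over KK modes was estimated for $Hr\ll1$ in
\cite{KT,GNY}. In four dimensions, loops of conformal matter give a correction
which grows as $\ln Hr$ \cite{WW,FV}. Renormalization group arguments have
been used to exponentiate the leading logarithms \cite{RG}. The strongest
braneworld result known to us is that of Fr\'{\i}as P\'erez, Fr\"ob, Garriga,
Lloveras and Verdaguer \cite{FFGLV}. They computed both Bardeen potentials for
AdS bulk to first order in $H^2l^2$ and matched them to \cite{FV}. This
expansion does not reach $Hl\sim1$ or the other two bulks, and its logarithm
makes it fail at large $r$.

Here the linearized problem is solved with no expansion in $Hl$, $Hr$ or
$l/r$, for all three bulks and any non-negative tension. The potentials are
given in (\ref{main}). From them we show that the attraction exceeds that of
the zero mode everywhere inside the horizon, also for dS bulk, and we find all
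terms which are singular as $r\to0$. We then derive the exact power law
(\ref{power}) beyond the horizon. Its exponent determines the sign of the bulk
curvature. Finally we recover the potentials of \cite{FFGLV} as a limit and go
one order further.

\bigskip

\noindent
2. Take two identical bulk regions glued along a timelike brane of tension
$\sigma\geq0$, which carries a particle of mass $M$. With Gibbons--Hawking
terms understood, the action is
\begin{equation}
S=\frac{1}{16\pi G_5}\int d^5x\sqrt{-g}\left(R-\frac{12\epsilon}{l^2}\right)
-\sigma\int d^4x\sqrt{-g_{\rm ind}}-M\int d\tau\ ,
\end{equation}
where $\epsilon=-1,0,1$ for AdS, Minkowski and dS bulk. We work to first order
in $M$ and set $H=1$, except where $H$ is displayed. The bulk metric is
\begin{align}
ds^2&=dy^2+a(y)^2(\hat g_{\mu\nu}+h_{\mu\nu})dx^\mu dx^\nu\ ,\qquad 0<y<y_0\ ,
\nonumber\\
\hat g_{\mu\nu}dx^\mu dx^\nu&=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2\ ,
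\qquad f=1-r^2\ .
\end{align}
In the three cases $a=l\sinh(y/l)$, $y$ and $l\sin(y/l)$, with $a(y_0)=1$. By
the Israel condition all backgrounds form a single family, labelled by
\begin{equation}
\kappa\equiv a'(y_0)=\frac{4\pi G_5\sigma}{3H}
=\sqrt{1-\frac{\epsilon}{H^2l^2}}\ ,\qquad \zeta\equiv\frac{1-\kappa}{2}\ .
\label{kappa}
\end{equation}
The bulk is AdS for $\kappa>1$, flat for $\kappa=1$ and dS for $0\leq\kappa<1$.

We use the gauge of \cite{GT,GenS}, in which $h_{\mu\nu}$ is transverse and
traceless (TT) and the brane is bent to $y=y_0+\xi(x)$. Let $\nabla$ and
$\Box$ refer to $\hat g$. The bulk equation and the junction condition are
\begin{gather}
a^{-2}\partial_y(a^4\partial_yh^\mu{}_\nu)+(\Box-2)h^\mu{}_\nu=0\ ,
\label{bulk}\\
\tfrac12\partial_yh^\mu{}_\nu\big|_{y_0}
=(\nabla^\mu\nabla_\nu+\delta^\mu_\nu)\xi
+4\pi G_5\left(T^\mu{}_\nu-\tfrac13\delta^\mu_\nu T\right)\ .\label{junc}
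\end{gather}
The only component of the source is $T^t{}_t=-M\delta^3({\bf x})$, where
$|{\bf x}|=r$. We ask for a static, spherically symmetric solution which is
regular at the horizon $r=1$ and normalizable with the measure $a^2dy$.
Normalizability selects the modes which are regular at the centre of the
Euclidean bulk.

The trace of (\ref{junc}) is $(\Box+4)\xi=-\frac{4\pi}{3}G_5M\delta^3({\bf x})$.
Its regular solution is
\begin{equation}
\xi=\frac{G_5M}{3}\left(\frac1r-3r\right)\ .\label{xi}
\end{equation}

The KK profiles obey $a^{-2}(a^4Z_m')'=-m^2Z_m$ and $Z_m'(y_0)=0$. They are
known \cite{GS,GNY}, but we need their weights on the brane in a particular
form. Put $m^2=s(3-s)$ and $z=\int_{y_0}^ydy/a$. The solution of the
differential equation which behaves as $y^{s-3}$ at $y=0$ is hypergeometric:
\begin{align}
\chi_s&=a^{-3/2}\e^{(s-3/2)z}
F\left(-\tfrac32,\tfrac52;s-\tfrac12;\tfrac{1-a'}{2}\right)\ ,\nonumber\\
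a\chi_s'&=(s-3)\,a^{-3/2}\e^{(s-3/2)z}
F\left(-\tfrac12,\tfrac32;s-\tfrac12;\tfrac{1-a'}{2}\right)\ .
\end{align}
The brane-to-brane correlator is therefore
\begin{equation}
{\cal G}(s)=\frac{\chi_s}{\chi_s'}\bigg|_{y_0}
=\frac{F(-\frac32,\frac52;s-\frac12;\zeta)}{(s-3)J(s)}\ ,\qquad
J(s)\equiv F\left(-\tfrac12,\tfrac32;s-\tfrac12;\zeta\right)\ .\label{G}
\end{equation}
The Wronskian of $\chi_s$ and $\chi_{3-s}$ gives
\begin{equation}
{\cal G}(s)-{\cal G}(3-s)=\frac{3-2s}{s(3-s)J(s)J(3-s)}\ .\label{wr}
\end{equation}

The potentials will depend on the bulk through the function
\begin{equation}
j(s)\equiv\frac{\Gamma(s)}{\Gamma(s-\frac12)}\,J(s)\ .
\end{equation}
Write Euler's integral for $\Gamma(s)F(\frac32,c;s+c;\zeta)/\Gamma(s+c)$,
subtract its value at $s=1$, and continue to $c=-\frac12$. Since
$J(1)=\kappa/\sqrt{1-\zeta}$, one finds for $\Re s>0$
\begin{equation}
2\sqrt\pi\,j(s)=\frac{2\kappa}{\sqrt{1-\zeta}}
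+\int_0^1\left[1-(1-x)^{s-1}\right]g(x)\,dx\ ,\qquad
g(x)\equiv[x(1-\zeta x)]^{-3/2}\ .\label{jint}
\end{equation}
It follows that
\begin{equation}
\Re j(s)\geq j(\Re s)>j(1)\geq0\qquad\text{for }\Re s>1\ .\label{jpos}
\end{equation}
Thus the only pole of ${\cal G}$ in $\Re s\geq\frac32$ is the zero mode at
$s=3$. The continuum lies at $s=\frac32+i\nu$, where $m^2=\nu^2+\frac94$. The
spectral decomposition of the correlator is
\begin{equation}
{\cal G}(s)=\frac{N}{s(s-3)}
+\int_0^\infty\frac{\varrho(\nu)\,d\nu}{\nu^2+(s-\frac32)^2}\ ,\qquad
\Re s>\tfrac32\ .\label{KL}
\end{equation}
Here $N$ and $\varrho$ are the squares of the normalized profiles at $y_0$.
They are read off from (\ref{wr}):
\begin{equation}
N=\left(\int_0^{y_0}a^2dy\right)^{-1}=\frac{3}{J(0)J(3)}\ ,\qquad
\varrho=\frac{2}{\pi}\,\frac{\nu^2}{m^2|J(\frac32+i\nu)|^2}\ .\label{rho}
\end{equation}
At $s=2$ both hypergeometric functions in (\ref{G}) are elementary, and
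${\cal G}(2)=-\kappa$. For large $k=s-\frac32$ one has
${\cal G}=1/k+3\kappa/(2k^2)+O(k^{-3})$. Comparison with (\ref{KL}) gives two
sum rules,
\begin{equation}
\int_0^\infty\frac{\varrho\,d\nu}{m^2-2}=\frac N2-\kappa\ ,\qquad
\int_0^\infty\left(\varrho-\frac2\pi\right)d\nu=\frac{3\kappa}{2}-N\ .
\label{sum}
\end{equation}

\bigskip

\noindent
3. We now reduce the tensor problem to a scalar one. A static, spherically
symmetric tensor has the form
$h^\mu{}_\nu={\rm diag}(\alpha,\beta,\eta,\eta)$. It is TT if and only if
\begin{equation}
2\eta=-\alpha-\beta\ ,\qquad \alpha=-rf\beta'-(3-4r^2)\beta\ ,\label{TT}
\end{equation}
so it is fixed by $\beta$. The tensor $\Box h$ is again TT, and
\begin{align}
(\Box h)^r{}_r
&=\frac{(r^2f\beta')'}{r^2}-\frac{2r^2}{f}(\beta-\alpha)
-\frac{4f}{r^2}(\beta-\eta)\nonumber\\
&=f\beta''+\left(\frac4r-8r\right)\beta'-8\beta\ .\label{boxh}
\end{align}
For a radial function $\phi$ define a tensor $D[\phi]$ by $D[\phi]^t{}_i=0$ and
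\begin{equation}
D[\phi]^t{}_t=\Box\phi+x^k\partial_k\phi\ ,\qquad
D[\phi]^i{}_j=\tfrac12\left(\nabla^i\nabla_j\phi-\delta^i_j\Box\phi
-3x^i\partial_j\phi\right)\ .\label{D}
\end{equation}
It satisfies (\ref{TT}) with $\beta=-\phi'/r$, and it vanishes for constant
$\phi$. Since $\Box\phi=-rf\beta'-(3-5r^2)\beta$, expression (\ref{boxh})
equals $2\beta-(\Box\phi)'/r$. Hence
\begin{equation}
(\Box-2)D[\phi]=D[\Box\phi]\ .\label{inter}
\end{equation}
The coefficients in (\ref{D}) are smooth at ${\bf x}=0$, so these identities
also hold for radial distributions.

The source has the same form. For $r>0$, direct differentiation gives
\begin{equation}
(\nabla^\mu\nabla_\nu+\delta^\mu_\nu)\left(\frac1r-3r\right)
=2D[1/r]^\mu{}_\nu\ .\label{hess}
\end{equation}
At the origin $(\Box-2)r^{-1}=-4\pi\delta^3({\bf x})$, so the right side
exceeds the left by $4\pi\delta^3({\bf x})\,{\rm diag}(-2,1,1,1)$. Multiplied
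by $G_5M/3$, this is precisely the matter term in (\ref{junc}). The junction
condition thus becomes
\begin{equation}
\partial_yh\big|_{y_0}=\tfrac43G_5M\,D[1/r]\ .
\end{equation}
The projection of (\ref{bulk}) on $Z_m$ is then
\begin{equation}
(\Box-2-m^2)h_m=-\tfrac43G_5M\,Z_m(y_0)\,D[1/r]\ .\label{mode}
\end{equation}
This equation has at most one regular solution. The difference of two would
obey $(r^4f^2\beta')'=(10+m^2)r^4f\beta$. Multiplying by $\beta$ and
integrating over $0<r<1$ gives $\beta=0$.

To solve (\ref{mode}) we introduce the normalized conical function
\begin{equation}
Y_\nu(r)=\frac{P_{-1/2+i\nu}(r)}{P_{-1/2+i\nu}(0)}
=\frac{|\Gamma(\frac34+\frac{i\nu}{2})|^2}{\sqrt\pi}\,P_{-1/2+i\nu}(r)\ .
\end{equation}
It is analytic at $r=1$ and obeys $(fY_\nu')'=(m^2-2)Y_\nu$. Consequently
\begin{equation}
(\Box-m^2)\frac{1-Y_\nu}{(m^2-2)\,r}=-\frac1r\ ,\qquad
\Box\left[-\tfrac12\ln(1+r)\right]=-\frac1r+\frac32\ ,
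\end{equation}
with no delta functions. By (\ref{inter}), these two functions solve
(\ref{mode}) for the continuum and for the zero mode. The field in the bulk is
$h=\frac43G_5M\,D[\phi]$, where
\begin{equation}
\phi(y,r)=-\frac N2\ln(1+r)
+\int_0^\infty d\nu\,Z_m(y)Z_m(y_0)\,\frac{1-Y_\nu(r)}{(m^2-2)\,r}\ .
\end{equation}
On the brane, the first sum rule (\ref{sum}) gives $\phi=(u-\kappa)/r$ with
\begin{equation}
u=\frac N2\left[1-r\ln(1+r)\right]
-\int_0^\infty\frac{\varrho\,Y_\nu\,d\nu}{m^2-2}\ .\label{u}
\end{equation}
The perturbation of the induced metric is $h+2\kappa\xi\hat g$. By (\ref{xi})
and (\ref{hess}), the term $-\kappa/r$ in $\phi$ combines with the bending
into $-2\kappa\nabla_\mu\nabla_\nu\xi$, which is a coordinate transformation.
What remains for $r>0$ is $\frac43G_5M\,D[u/r]$.

To extract the potentials we pass to the areal radius $R=r(1+\eta/2)$:
\begin{gather}
ds^2=-(1-R^2-2\Phi)dt^2+\frac{dR^2}{1-R^2-2\mu/R}+R^2d\Omega^2\ ,
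\label{static}\\
2\Phi=-f\alpha-r^2\eta\ ,\qquad 2\mu/r=f\beta-f(r\eta)'-r^2\eta\ .\nonumber
\end{gather}
The Bardeen potentials are defined on the whole expanding patch by
\begin{equation}
ds^2=-(1-2\Phi)d\bar t^{\,2}+(1+2\Psi)\e^{2\bar t}d\bar{\bf x}^2\ ,\qquad
r=\e^{\bar t}|\bar{\bf x}|\ .\label{bardeen}
\end{equation}
This metric has the Killing vector $\partial_{\bar t}-\bar x^i\bar\partial_i$
and the areal radius $R=r(1+\Psi)$. Computing the norms of this vector and of
$dR$ shows that it is (\ref{static}), with the same $\Phi$ and with
\begin{equation}
\mu=r^3\Phi-r^2f\Psi'\ .\label{mu}
\end{equation}
Put $w=u-ru'$ and $v=(fu')'+2u$, so that $(fw)'=-rv$. The tensor $D[u/r]$ has
$\beta=w/r^3$ and $\alpha=(v-w)/r$. Eqs.~(\ref{static}) and (\ref{mu}) then give
\begin{equation}
\Phi=\frac{G_5M}{3r}\left[3fw-(2-3r^2)v\right]\ ,\qquad
\Psi=\frac{G_5M}{3r}\left[3fw-v\right]\ .
\end{equation}
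Rescalings of $t$ and $\bar{\bf x}$ add $(c_1f,\ c_1r^2/2+c_2)$ to
$(\Phi,\Psi)$. The first term of (\ref{u}) has $v=\frac32Nr$ and
$fw=\frac N2(1-r^3)$. After such a rescaling it contributes $G_4M/r$ to both
potentials, where
\begin{equation}
G_4\equiv\tfrac12NG_5
\end{equation}
is the coupling of the zero mode. The second term has $v=-2E$ and $fw=-2W$,
where
\begin{gather}
E(r)=\int_0^\infty\omega(\nu)\,Y_\nu(r)\,d\nu\ ,\qquad
W(r)=\int_r^1r'E(r')\,dr'\ ,\nonumber\\
\omega(\nu)=\frac{m^2\varrho}{2(m^2-2)}
=\frac{\nu\tanh\pi\nu}{\pi\,|j(\frac32+i\nu)|^2}\ .\label{E}
\end{gather}
We arrive at the exact potentials
\begin{equation}
\boxed{\begin{aligned}
\Phi&=\frac Mr\left\{G_4+\frac23G_5\left[(2-3r^2)E-3W\right]\right\}\ ,\\
\Psi&=\frac Mr\left\{G_4+\frac23G_5\left[E-3W\right]\right\}\ .
\end{aligned}}\label{main}
\end{equation}
Up to powers of $\nu$, $Y_\nu(r)$ falls as $\e^{-\nu\arcsin r}$ for $r\leq1$
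and as $\e^{-\pi\nu/2}$ for $r\geq1$. Hence (\ref{main}) is analytic for all
$r>0$, and (\ref{bardeen}) continues the solution through the horizon.

One case can be compared with an exact solution of the Einstein equations. We
use the Mehler--Fock representation of a power \cite{SF},
\begin{equation}
r^{-\lambda}=\int_0^\infty\nu\tanh(\pi\nu)\,{\cal M}_\lambda\,
P_{-1/2+i\nu}(r)\,d\nu\ ,\qquad
{\cal M}_\lambda=\frac{2^{\lambda-2}
|\Gamma(\frac\lambda2-\frac14+\frac{i\nu}{2})|^2}{\sqrt\pi\,\Gamma(\lambda)}\ .
\label{MF}
\end{equation}
It holds for $\lambda>\frac12$ and $r\geq1$, and by analyticity for all $r>0$.
For $\kappa=0$, Bailey's sum for $F$ at argument $\frac12$ gives
$j(s)=\sqrt2\,\Gamma(\frac s2)/\Gamma(\frac{s-1}{2})$. Then
$|j|^2={\cal M}_2/{\cal M}_1$ on the continuum. Since
$Y_\nu={\cal M}_2P_{-1/2+i\nu}$ and $N=4/\pi$, we find
\begin{equation}
E=\frac{1}{\pi r}\ ,\qquad \Phi=\frac\mu r=\frac{4G_5M}{3\pi r^2}
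\qquad(\kappa=0)\ .\label{tang}
\end{equation}
This is the equatorial section of the 5d Schwarzschild--dS black hole of mass
$M$, as it must be for a brane without tension.

\bigskip

\noindent
4. Consider first the region inside the horizon. The sign of a correction to
$\Phi$ depends on the normalization of $t$, so we use the force. A test
particle released from rest in (\ref{static}) has
$d^2R/d\tau^2=-\frac12g^{RR}\partial_R\ln|g_{tt}|$, that is
\begin{equation}
\frac{d^2R}{d\tau^2}=R+\Phi'+\frac{2(R\Phi-\mu)}{f}
\equiv R-\frac{G(R)M}{R^2}\ .
\end{equation}
In 4d Einstein gravity $G(R)$ is Newton's constant. From (\ref{mu}) and
(\ref{main}) we obtain
\begin{align}
G(r)&=G_4+\tfrac23G_5\left[2fE-(2-r^2)rE'-3W\right]\ ,\nonumber\\
G'(r)&=-\tfrac23G_5\,r\left[E-rE'+(2-r^2)E''\right]\ .
\end{align}
The series
\begin{equation}
P_{-1/2+i\nu}(r)=\sum_{n=0}^\infty\frac{1}{n!^2}\left(\frac{1-r}{2}\right)^n
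\prod_{p=1}^n\left[(p-\tfrac12)^2+\nu^2\right]
\end{equation}
has positive coefficients, and $\omega>0$. Therefore $E>0$, $E'<0$ and $E''>0$
on $0<r\leq1$. Because $E$ decreases, $W\leq fE/2$ there. It follows that
\begin{equation}
G(r)>G_4\ ,\qquad G'(r)<0\qquad\text{for }0<Hr\leq1\text{ and all }
\kappa\geq0\ .\label{sign}
\end{equation}
The KK correction is attractive whatever the sign of the bulk curvature.

The negative correction of \cite{NO} belongs to a different geometry. There
the dS bulk is cut at a fixed value of its time coordinate, so the brane is
spacelike. A timelike brane in dS bulk has $Hl\geq1$ by (\ref{kappa}), and has
no flat limit at fixed $l$. Eq.~(\ref{sign}) shows that the negative sign does
not carry over to the force on such a brane.

We turn to short distances. For large $\nu$ the hypergeometric series gives
$|J|^2=1+3(\kappa^2-1)/(8\nu^2)+O(\nu^{-3})$. Together with (\ref{sum}) this
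yields
\begin{equation}
\omega=\frac1\pi-\frac{3\kappa^2-1}{8\pi\nu^2}+O(\nu^{-3})\ ,\qquad
\int_0^\infty\left(\omega-\frac1\pi\right)d\nu=-\frac\kappa4\ .
\end{equation}
With $r=\sin\theta$, the function $\sqrt{\cos\theta}\,Y_\nu$ is annihilated by
$\partial_\theta^2-\nu^2+1/(4\cos^2\theta)$. The Liouville--Green estimate
then gives $Y_\nu=\e^{-\nu r}+O(r)$ as $r\to0$, uniformly in $\nu$. We
subtract the exact case (\ref{tang}) from (\ref{E}). The remaining weight
$\omega-\omega|_{\kappa=0}$ has integral $-\kappa/4$ and tail
$-3\kappa^2/(8\pi\nu^2)$. Hence
\begin{equation}
E=\frac{1}{\pi r}-\frac\kappa4-\frac{3\kappa^2}{8\pi}\,r\ln r+O(r)\ .
\end{equation}
The equation for $Y_\nu$ also gives
\begin{equation}
W=\int_0^\infty\frac{\omega}{m^2}\,f\,(Y_\nu-rY_\nu')\,d\nu\ ,\label{W}
\end{equation}
so that $W(0)=N/4-\kappa/2$ by (\ref{sum}). The constant $G_4$ then drops out
of (\ref{main}). Restoring $H$, we find
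\begin{align}
\Phi&=G_5M\left[\frac{4}{3\pi r^2}+\frac{2\kappa H}{3r}
-\frac{\kappa^2H^2}{2\pi}\ln Hr+O(r^0)\right]\ ,\nonumber\\
\Psi&=G_5M\left[\frac{2}{3\pi r^2}+\frac{5\kappa H}{6r}
-\frac{\kappa^2H^2}{4\pi}\ln Hr+O(r^0)\right]\ .\label{short}
\end{align}
The leading term is the 5d behaviour found in \cite{NO}. The other singular
terms depend on the background only through the tension, since
$\kappa H=4\pi G_5\sigma/3$. For $\kappa H\to1/l$ the coefficients in $\Phi$
agree with those for the flat brane \cite{CR}.

\bigskip

\noindent
5. Beyond the horizon the potentials are controlled by the zeros of $j$. For
$\kappa\neq1$ these are quasinormal modes of the brane, whose spectrum was
studied in \cite{QNM}. We need their exact number in a half-plane. Let
$\kappa>0$. We claim that $j$ has just two zeros in $\Re s>-1$, both real and
simple:
\begin{equation}
-1<\gamma_1<0<\gamma<1\ .\label{zeros}
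\end{equation}

To prove this, write $g=q^{-3/2}$ with $q=x(1-\zeta x)$. The derivative $q'$
runs linearly from $1$ to $\kappa$, so $g$ decreases. It is also convex,
because $g''=\frac34q^{-7/2}(1+4q'^2)$. Therefore
\begin{equation}
b(x)=\frac{g(x)-g(1)}{1-x}
\end{equation}
is positive and decreasing, with $b(1)=-g'(1)>0$. Eq.~(\ref{jint}) continues
to $\Re s>-1$ as
\begin{equation}
2\sqrt\pi\,j(s)=\frac{2\kappa}{\sqrt{1-\zeta}}+g(1)\left(1-\frac1s\right)
+\int_0^1\left[(1-x)-(1-x)^s\right]b(x)\,dx\ .\label{jb}
\end{equation}
For $s=s_1+is_2$ with $s_2>0$, its imaginary part is
\begin{equation}
\frac{g(1)s_2}{|s|^2}
+\int_0^\infty\sin(s_2\tau)\,\e^{-(1+s_1)\tau}\,b(1-\e^{-\tau})\,d\tau\ .
\end{equation}
This is positive, since the sine multiplies a positive decreasing function. So
all zeros are real. On the real axis (\ref{jb}) gives $j'>0$. The function $j$
runs from $-\infty$ to $+\infty$ on $(-1,0)$, and from $-\infty$ to $j(1)>0$
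on $(0,1]$. This proves (\ref{zeros}).

By (\ref{jint}), the exponent $\gamma$ is the unique positive root of
\begin{equation}
\int_0^1\frac{(1-x)^{\gamma-1}-1}{[x(1-\zeta x)]^{3/2}}\,dx
=\frac{2\kappa}{\sqrt{1-\zeta}}\ .\label{gamma}
\end{equation}
For $s>0$, Euler's integral gives
\begin{equation}
\frac{\partial j}{\partial\zeta}=-\frac{3}{4\sqrt\pi}
\int_0^1x^{-1/2}(1-x)^{s-1}(1-\zeta x)^{-5/2}dx<0\ .
\end{equation}
Hence $\gamma$ decreases strictly with $\kappa$. At $\kappa=1$ we have
$j=\Gamma(s)/\Gamma(s-\frac12)$, which vanishes at $s=\frac12$. Thus
\begin{equation}
0<\gamma<\tfrac12\ \ \text{(AdS)}\ ,\qquad
\gamma=\tfrac12\ \ \text{(Minkowski)}\ ,\qquad
\tfrac12<\gamma<1\ \ \text{(dS)}\ .\label{three}
\end{equation}

Now let $r>1$. On the line $s=\frac32+i\nu$ the Legendre functions satisfy
\[
2\pi\nu\tanh(\pi\nu)P_{s-2}=(3-2s)(Q_{1-s}-Q_{s-2})\ .
\]
The two terms are exchanged by $s\to3-s$, so (\ref{E}) and (\ref{W}) become
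\begin{gather}
E=\int\frac{ds}{2\pi i}\,C(s)\,Q_{1-s}(r)\ ,\qquad
W=\int\frac{ds}{2\pi i}\,C(s)\,\frac{f\,(Q_{1-s}-rQ_{1-s}')}{s(3-s)}\ ,
\nonumber\\
C(s)=\frac{(3-2s)\,\Gamma(\frac s2)\,\Gamma(\frac{3-s}{2})}
{\pi^{3/2}\,j(s)\,j(3-s)}\ .
\end{gather}
The contour runs upwards along $\Re s=\frac32$. We move it to $\Re s=s_0$,
where $-1<s_0<\gamma_1$. In this strip $J\to1$ as $|\Im s|\to\infty$, so $C$
decays exponentially. The representation
\[
Q_{1-s}(r)=\int_0^\infty\left(r+\sqrt{r^2-1}\cosh\tau\right)^{s-2}d\tau
\]
shows that $Q_{1-s}$ and $rQ_{1-s}'/(2-s)$ are $O(r^{\Re s-2})$ at large $r$,
uniformly in $\Im s$. The shift is therefore allowed, and the new contour
contributes $O(r^{s_0})$ to $r^2E$ and to $W$.

By (\ref{jpos}) and (\ref{zeros}), the only poles of $C$ in the strip are
$\gamma$ and $\gamma_1$. At $s=0$ the poles of $\Gamma(s/2)$ and $j(s)$ cancel,
and (\ref{rho}) gives $C(0)=-3N/4$. The integrand of $W$ does have a pole
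there. Since $f(Q_1-rQ_1')=-1$, its residue is $N/4$. In the braces of
(\ref{main}) this contributes $-NG_5/2=-G_4$, which cancels the zero mode
exactly.

For the pole at $\gamma$ we use
\[
Q_{1-\gamma}(r)=\frac{\sqrt\pi\,\Gamma(2-\gamma)}{\Gamma(\frac52-\gamma)}\,
(2r)^{\gamma-2}\left[1+O(r^{-2})\right]\ .
\]
It gives $2G_5E\simeq\gamma Ar^{\gamma-2}$ and
$2G_5(W-N/4)\simeq-Ar^\gamma$, with $A$ as below. Restoring $H$, we obtain for
$Hr\to\infty$
\begin{equation}
\boxed{\begin{aligned}
\Phi&=\frac Mr\left[(1-\gamma)A\,(Hr)^\gamma+O\big((Hr)^{\gamma_1}\big)\right]\ ,\\
\Psi&=\frac Mr\left[A\,(Hr)^\gamma+O\big((Hr)^{\gamma_1}\big)\right]\ ,
\end{aligned}}\label{power}
\end{equation}
\begin{equation}
A=G_5H\,\frac{2^\gamma\,\Gamma(\frac\gamma2)\,\Gamma(\frac{3-\gamma}{2})\,
\Gamma(2-\gamma)}{\pi\gamma\,\Gamma(\frac32-\gamma)\,j'(\gamma)\,j(3-\gamma)}>0\ .
\end{equation}
For Minkowski bulk, $A=\sqrt2\,\Gamma(\frac14)^2G_5H/(3\pi^{3/2})$ and
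$\gamma_1=-\frac12$.

Since $\gamma_1<0$, no $1/r$ term is left. Since $\gamma<1$, both potentials
still vanish at infinity. This fixes the rescalings used in (\ref{main}) and
shows that the perturbation stays small. The power is not a gauge effect: the
Weyl tensor of the brane is proportional to
$(\partial_r^2-r^{-1}\partial_r)(\Phi+\Psi)$, and it falls as $r^{\gamma-3}$.

\bigskip

\noindent
6. It remains to compare with the known results for AdS bulk with $Hl\ll1$.
Whipple's relation between Legendre functions \cite{SF} gives
\begin{equation}
|j(\tfrac32+i\nu)|^2=\frac{2l^3}{\pi}
\left|Q'_{-1/2+i\nu}\left(\sqrt{1+l^2}\right)\right|^2\ .
\end{equation}
Expanding $Q$ about its logarithmic singularity, we find
\begin{equation}
\frac{1}{|j|^2}=\frac{\pi l}{2}\left\{1+\frac{l^2}{2}\left(\nu^2+\frac14\right)
\left[\ln\frac{l^2}{4}-1+2\gamma_E+2\Re\psi(\tfrac12+i\nu)\right]
+\cdots\right\}\ ,\label{jexp}
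\end{equation}
where $\psi$ is the digamma function and $\gamma_E$ is Euler's constant. At
fixed $r$ this may be integrated term by term, because $|j|^{-2}\leq\pi l$ by
(\ref{jpos}) and $Y_\nu$ decays exponentially.

In (\ref{E}) the factor $\nu^2+\frac14$ acts as $\partial_rf\partial_r$. For
the digamma term we write
\[
2\Re\psi(\tfrac12+i\nu)=2\ln2+2\Re\psi(\tfrac34+\tfrac{i\nu}{2})
-\frac{\pi}{\cosh\pi\nu}\ .
\]
The first two pieces are integrated with (\ref{MF}) and its $\lambda$
derivative at $\lambda=2$. For the last one we use Mehler's formula \cite{SF},
\[
\int_1^\infty\frac{P_{-1/2+i\nu}(r')}{r+r'}\,dr'
=\frac{\pi}{\cosh\pi\nu}\,P_{-1/2+i\nu}(r)\ .
\]
Together they give
\begin{equation}
\int_0^\infty\nu\tanh(\pi\nu)\left[2\gamma_E+2\Re\psi(\tfrac12+i\nu)\right]
Y_\nu\,d\nu=\frac{1}{r^2}\left(2-r+\ln\frac{1+r}{r^2}\right)\ .
\end{equation}
Therefore, in units $H=1$,
\begin{equation}
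E=\frac{l}{2r^2}+\frac{l^3}{4r^4}\left[(6-2r^2)\ln\frac{l^2(1+r)}{4r^2}
+16-6r-5r^2\right]+O(l^5\ln^2l)\ .\label{Eexp}
\end{equation}

The first term has $W=-\frac l2\ln r$. With $G_N=G_5/l$, Eq.~(\ref{rho}) gives
$G_4=G_N/[\sqrt{1+l^2}-l^2\,{\rm arcsinh}(1/l)]$. Then (\ref{main}) reduces to
\begin{align}
\Phi&=\frac{G_NM}{r}\left[1+\frac{2l^2}{3r^2}
+H^2l^2\left(\ln\frac{2r}{l}-\frac32\right)+\cdots\right]\ ,\nonumber\\
\Psi&=\frac{G_NM}{r}\left[1+\frac{l^2}{3r^2}
+H^2l^2\left(\ln\frac{2r}{l}-\frac12\right)+\cdots\right]\ .\label{first}
\end{align}
These are the potentials $-\Phi_{\rm A}$ and $\Phi_{\rm H}$ in Eq.~(3.31) of
\cite{FFGLV}, including the constants. The second term of (\ref{Eexp})
supplies the next order at any fixed $Hr$. For $H\to0$ it adds
$(l/r)^4[\frac{16}{3}-4\ln(2r/l)]$ to the bracket in $\Phi$, in agreement with
\cite{CR}.

The logarithm in (\ref{first}) can now be identified. For $\kappa\geq1$ we
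have $b\leq2x^{-3/2}$ on $x\leq\frac12$, and $b$ decreases. So the integral in
(\ref{jb}) is bounded uniformly in $\kappa\geq1$ and $0<s<1$. Setting
$s=\gamma$ gives $1/\gamma=\kappa^2+O(\kappa^{3/2})$, that is
\begin{equation}
\gamma=H^2l^2\,[1+o(1)]\qquad(Hl\to0)\ .
\end{equation}
The term $H^2l^2\ln r$ is thus the first correction in the expansion of
$r^\gamma$. The holographic dictionary reads $l^2=64\pi b_WG_N$, where $b_W$ is
the coefficient of the squared Weyl tensor in the trace anomaly \cite{FFGLV}.
With the value of $b_W$ for a Dirac field, $H^2l^2$ becomes $G_NH^2/(5\pi)$,
which is the leading-logarithm exponent proposed in \cite{RG}. In the
braneworld the power law is now derived, and (\ref{gamma}) gives its exponent
for every $Hl$.

The question left open in \cite{NO} can also be answered, at linear order in
$M$ and with no curvature terms in the brane action. If $H$ is known, the ratio
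of the first two terms in (\ref{short}) determines $\kappa$, and hence the bulk
curvature by (\ref{kappa}). At large distances $\Phi/\Psi$ tends to $1-\gamma$.
By (\ref{three}), this limit is greater than $\frac12$ for AdS bulk and smaller
than $\frac12$ for dS bulk.

\end{document}
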